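\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf A Short Proof of the Yang--Baxter Equation\\ for the Modular Double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof that the four-factor R-operator of Chicherin and
Derkachov satisfies the two RLL-relations of the modular double and the Yang--Baxter
equation. The underlying star-triangle relation is obtained without the pentagon identity
and without beta integrals. For $|b|=1$ it reduces to a trigonometric identity at one real
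value of the spectral parameter. The values at which it holds can be added, and analyticity
in the modular parameter $b$ supplies the rest.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This note concerns the Yang--Baxter equation
\begin{equation}\label{YB}
\mathbb{R}_{12}(u-v)\,\mathbb{R}_{13}(u)\,\mathbb{R}_{23}(v)
=\mathbb{R}_{23}(v)\,\mathbb{R}_{13}(u)\,\mathbb{R}_{12}(u-v)
\end{equation}
for three representations $\pi_{s_1},\pi_{s_2},\pi_{s_3}$ of Faddeev's modular
double~\cite{F}, together with the relation
\begin{equation}\label{RLL}
\mathbb{R}_{12}(u-v)\,\LL_1(u)\,\LL_2(v)=\LL_2(v)\,\LL_1(u)\,\mathbb{R}_{12}(u-v)
\end{equation}
and its modular dual. A.~Bytsko and J.~Teschner~\cite{BT} solved \eqref{RLL} by a function
of the Casimir operator of the tensor product. D.~Chicherin and S.~Derkachov~\cite{CD} showed
that all these equations are solved by a permutation times four explicit factors $D_a$, each
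a ratio of quantum dilogarithms. We give a new proof of their theorem, which is stated in
detail in Section~\ref{sec:R}.

The hard step is the star-triangle relation of Faddeev and Volkov~\cite{VF,V},
\begin{equation}\label{ST}
D_u(p)\,D_{u+v}(x)\,D_v(p)=D_v(x)\,D_{u+v}(p)\,D_u(x)\,,
\end{equation}
which \cite{CD} quotes from the literature. It is usually deduced from the pentagon
identity~\cite{V,K}, which in turn comes from an analogue of Ramanujan's
integral~\cite{FKV,V}. Its integral form is also a limit of a hyperbolic beta
integral~\cite{Sp}. We need none of these results, only the difference equation, the
reflection formula and a bound for the dilogarithm. Our proof of \eqref{ST} has three steps.
If $|b|=1$, the number $\delta=\frac i2(b-b^{-1})$ is real, $D_\delta$ is elementary, and
the case $u=\delta$ is the symmetry of a sum of four terms. If \eqref{ST} holds for two
values of $u$, it holds for their sum. Finally, a given real $u$ is a multiple of $\delta$
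along a sequence $b_n\to1$, and both sides are holomorphic in $b$.

We have not seen this argument before. Its last step is modelled on Ismail's proof of
Ramanujan's ${}_1\psi_1$ sum~\cite{I}, and the elementary values of $D_a$ have been used
in~\cite{CDS} to obtain finite-dimensional R-matrices. The elementary intertwiners and the
method of permuting parameters are those of~\cite{CD,DKK}. We verify them directly, without
the duality transformation or the reduced L-operators of~\cite{CD}.

\section{Modular double and the function $D_a$}

\subsection{Modular double}

Let $\Re b>0$ and put
$$
\omega=\frac{i}{2b}\,,\qquad \omega'=\frac{ib}{2}\,,\qquad h=\Im(\omega+\omega')\,,\qquad
c(z)=2\cosh\pi bz\,.
$$
This covers all pairs $\omega,\omega'$ in the upper half-plane with
$\omega\omega'=-\frac14$, as in~\cite{CD}. The deformation parameter is $q=e^{i\pi b^2}$,
and $b^2$ may be rational. A tilde denotes the substitution $b\to b^{-1}$, which exchanges
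$\omega$ and $\omega'$. With $p=\frac1{2\pi i}\partial_x$, the representation $\pi_s$ is
given by
\begin{equation}\label{gen}
\mathbf K=e^{-\pi bp}\,,\qquad
\mathbf e_s=i\,e^{2\pi bx}\,c(p-\omega'-s)\,,\qquad
\mathbf f_s=i\,e^{-2\pi bx}\,c(p+\omega'+s)
\end{equation}
and by the same operators with tildes. These are the generators of~\cite{BT,CD}, simplified
by means of $e^{\pi b\omega}=i$. The operator $\mathbf K$ is the shift $x\to x+\omega'$.
Throughout, $\eps$ and $\eta$ take the values $\pm1$, and $x_{jk}=x_j-x_k$.

\subsection{Special functions}

Faddeev's quantum dilogarithm is defined for $|\Im z|<h$ by
\begin{equation}\label{gamma}
\log\gamma(z)=-\frac14\int_{\Im t=\kappa}\frac{\dd t}{t}\,
\frac{e^{itz}}{\sin\omega t\,\sin\omega't}\,,\qquad
0<\kappa<2\pi\min(\Re b,\Re b^{-1})\,.
\end{equation}
It is invariant under $b\to b^{-1}$, extends meromorphically to all $z$, and
satisfies~\cite{FKV,V}
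\begin{equation}\label{gammaeq}
\gamma(z+\omega')=(1+e^{-2\pi bz})\,\gamma(z-\omega')\,,\qquad
\gamma(z)\gamma(-z)=\gamma(0)^2e^{i\pi z^2}\,.
\end{equation}
We quote nothing else about $\gamma$. The function
$$
D_a(z)=e^{-2\pi iaz}\,\frac{\gamma(z+a)}{\gamma(z-a)}
$$
satisfies $D_aD_{-a}=1$ and
\begin{equation}\label{add}
D_{a+a'}(z)=D_a(z+a')\,D_{a'}(z-a)
\end{equation}
by its definition. The formulae \eqref{gammaeq} say that $D_{\omega'}=c$ and that $D_a$ is
even. Applying \eqref{add} to $a=\omega'+(a-\omega')$ and using evenness, we get
\begin{equation}\label{shift}
D_a(z+\eps\omega')=D_{a-\omega'}(z)\,c(z+\eps a)\,,\qquad
D_a(z+\eps\omega)=D_{a-\omega}(z)\,\tilde c(z+\eps a)\,.
\end{equation}
Comparing the two signs in the first formula gives
\begin{equation}\label{diff}
D_a(z)\,c(z+\eps\omega'+\eps a)=D_a(z+2\eps\omega')\,c(z+\eps\omega'-\eps a)\,.
\end{equation}

The integrand in \eqref{gamma} is $O\big(e^{-\kappa\Re z-(h-|\Im z|)|\Re t|}\big)$. So
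$\log\gamma$ is holomorphic in $(z,b)$ and stays bounded as $\Re z\to+\infty$. Since $D_a$
is even, it follows that $D_a(z)$ is holomorphic in $(z,a,b)$ for $|\Im z|+|\Im a|<h$, and
there
\begin{equation}\label{bound}
|D_a(z)|\le C\,e^{2\pi|\Im a|\,|\Re z|}\,,
\end{equation}
with $C$ locally uniform in $\Im z$, $a$ and $b$. In particular, \emph{for real $a$ the
operators $D_a(x)$ and $D_a(p)$ are bounded and invertible on $L^2$, and by Cauchy's
estimates they are holomorphic in $b$ in the operator norm.}

\subsection{Test functions}

We write $\langle\Phi,\Psi\rangle=\int\Phi\Psi$ and
$\widehat\Psi(y)=\int e^{-2\pi ixy}\Psi(x)\,\dd x$. Let $\cA_r$ consist of the functions of
$x_1,\dots,x_n$ that are holomorphic for $|\Im x_j|<r$ and, for every $r'<r$, are
$O\big(e^{-2\pi r'\sum|\Re x_j|}\big)$ on $|\Im x_j|\le r'$. The Fourier transform preserves
$\cA_r$: move the contour to $\Im x_j=-r''\operatorname{sgn}\Re y_j$ with $r'<r''<r$. Hence
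\eqref{bound} gives
\begin{equation}\label{maps}
D_a(x_{jk}),\ D_a(p_j):\ \cA_r\to\cA_{r-|\Im a|}\qquad\text{for }|\Im a|<r\le h/2\,.
\end{equation}
The generators \eqref{gen} act on the space $\cE=\bigcap_r\cA_r$ of rapidly decreasing
entire functions. This space does not depend on $b$, and it contains the Gaussians.

\section{L-operator and its intertwining relations}\label{sec:L}

The L-operator of~\cite{BT,CD} is
$$
\LL(u)=\begin{pmatrix}
e^{2\pi bu}\mathbf K-e^{-2\pi bu}\mathbf K^{-1}&\mathbf f_s\\
\mathbf e_s&e^{2\pi bu}\mathbf K^{-1}-e^{-2\pi bu}\mathbf K
\end{pmatrix}.
$$
We also denote it by $\LL(a_1,a_2)$, where $a_1=u-\frac s2$ and $a_2=u+\frac s2$. In this
section the parameters $a_j$ are real, $0<b<\frac12$, and all operators are applied to
$\cA_{h/2}$. By \eqref{maps} this space is preserved by $D_a(x_{12})$ and $D_a(p_j)$ for
real $a$. Since $h/2>b$, the entries of $\LL_1\LL_2$ map it to $L^2$, and all the shifts
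below stay inside the strips of analyticity.

\subsection{Exchange within one site}

The first relation is
\begin{equation}\label{S1}
D_{a_1-a_2}(p)\,\LL(a_1,a_2)=\LL(a_2,a_1)\,D_{a_1-a_2}(p)\,.
\end{equation}
Here $a_1-a_2=-s$, and the exchange of $a_1$ and $a_2$ is $s\to-s$. The diagonal entries of
$\LL$ are functions of $p$ that do not involve $s$. The other two entries are
$i\,e^{-2\eps\pi bx}c(p+\eps\omega'+\eps s)$, and
$D_{-s}(p)\,e^{-2\eps\pi bx}=e^{-2\eps\pi bx}D_{-s}(p+2\eps\omega')$. So \eqref{S1} is
\eqref{diff} with $z=p$ and $a=-s$.

\subsection{Exchange between two sites}

The second relation is
\begin{equation}\label{S2}
D_{a_2-a_3}(x_{12})\,\LL_1(a_1,a_2)\,\LL_2(a_3,a_4)
=\LL_1(a_1,a_3)\,\LL_2(a_2,a_4)\,D_{a_2-a_3}(x_{12})\,.
\end{equation}
The coefficients of $\mathbf K^{\pm1}$ in $\LL$ have rank one, which is the factorization
of~\cite{CD} read term by term. Namely,
$\LL(a_1,a_2)=\sum_\eps\xi_\eps(x,a_1)\,\zeta_\eps(x,a_2)\,\mathbf K^\eps$ with
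$$
\xi_\eps(x,a)=\begin{pmatrix}\eps\,e^{\eps\pi ba}\\
i\,e^{\pi b(2x+\eps\omega'-\eps a)}\end{pmatrix},\qquad
\zeta_\eps(x,a)=\begin{pmatrix}e^{\eps\pi ba}&\ i\eps\,e^{-\pi b(2x+\eps\omega'+\eps a)}
\end{pmatrix}.
$$
Thus in the term of $\LL_1\LL_2$ that contains $\mathbf K_1^\eps\mathbf K_2^\eta$, the
parameters $a_2,a_3$ occur only in the scalar
$$
\zeta_\eps(x_1,a_2)\,\xi_\eta(x_2,a_3)=\eta\,e^{\pi b(\eps a_2+\eta a_3)}
-\eps\,e^{-\pi b(2x_{12}+(\eps-\eta)\omega'+\eps a_2+\eta a_3)}\,.
$$
Put $a=a_2-a_3$. For $\eta=\eps$ the scalar is symmetric in $a_2,a_3$, and the shift commutes
with $D_a(x_{12})$. For $\eta=-\eps$ the scalar equals
$-\eps\,e^{-\pi b(x_{12}+\eps\omega')}c(x_{12}+\eps\omega'+\eps a)$, and the shift sends
$x_{12}$ to $x_{12}+2\eps\omega'$. The required equality is then \eqref{diff} with
$z=x_{12}$. This proves \eqref{S2}.

\section{Star-triangle relation}\label{sec:ST}

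We prove that \emph{\eqref{ST} holds on $L^2(\mathbb R)$ for all real $u,v$ and all $b$ with
$\Re b>0$.} Let $G_b$ be the set of real $u$ for which \eqref{ST} holds for every real $v$.
Clearly $0\in G_b$.

\subsection{The elementary case}

\emph{If $|b|=1$, then the real number $\delta=\omega'-\omega=-\Im b$ belongs to $G_b$.}

Put $\sigma(z)=2\sinh\pi bz$. The second formula in \eqref{shift} with $a=\omega'$ reads
$c(z+\omega)=D_\delta(z)\,\tilde c(z+\omega')$, that is,
$D_\delta\,\tilde\sigma=\sigma$. We pair \eqref{ST} at $u=\delta$ with
$\tilde\sigma(p)\Phi$ on the left and $\tilde\sigma(x)\Psi$ on the right, where
$\Phi,\Psi\in\cE$. Both families are dense in $L^2$, because $\cE$ contains all
$e^{-\pi x^2+\lambda x}$ and $\tilde\sigma\ne0$ almost everywhere. Since $D_\delta$ is even,
what we have to prove is
\begin{equation}\label{weak}
\big\langle\sigma(p)\Phi,\;D_{v+\delta}(x)D_v(p)\,\tilde\sigma(x)\Psi\big\rangle
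=\big\langle\tilde\sigma(p)\Phi,\;D_v(x)D_{v+\delta}(p)\,\sigma(x)\Psi\big\rangle\,.
\end{equation}
The left side equals
$$
\iint\big[\Phi(x-\omega')-\Phi(x+\omega')\big]\,D_{v+\delta}(x)\,e^{2\pi ixy}\,D_v(y)\,
\big[\widehat\Psi(y+\omega)-\widehat\Psi(y-\omega)\big]\,\dd x\,\dd y\,.
$$
As $\Im\omega,\Im\omega'<h$, the bound \eqref{bound} and the decay of $\Phi,\widehat\Psi$
allow us to shift the contours. The result is
$\iint\Phi(x)\,k(x,y)\,\widehat\Psi(y)\,\dd x\,\dd y$ with
$$
k(x,y)=-\sum_{\eps,\eta}\eps\eta\;D_{v+\delta}(x+\eps\omega')\,D_v(y+\eta\omega)\,
e^{2\pi i(x+\eps\omega')(y+\eta\omega)}\,.
$$
The right side of \eqref{weak} differs by the exchanges $\omega\leftrightarrow\omega'$ and
$D_{v+\delta}\leftrightarrow D_v$, so the same computation gives it the kernel $k(y,x)$.
It remains to see that $k$ is symmetric. We substitute \eqref{shift} and use
$v+\delta-\omega'=v-\omega$ and $e^{2\pi i\eps\eta\omega\omega'}=-i\eps\eta$. The signs
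cancel and the sum factorizes:
$$
k(x,y)=i\,e^{2\pi ixy}D_{v-\omega}(x)D_{v-\omega}(y)
\Big[\sum_\eps c\big(x+\eps(v+\delta)\big)\,e^{-\eps\pi by}\Big]
\Big[\sum_\eta\tilde c(y+\eta v)\,e^{-\eta\pi x/b}\Big].
$$
Each bracket is symmetric in $x$ and $y$, because
$$
\sum_\eps c(x+\eps a)\,e^{-\eps\pi by}=e^{\pi ba}\,c(x-y)+e^{-\pi ba}\,c(x+y)\,.
$$

\subsection{Addition of spectral parameters}

\emph{If $u,w\in G_b$, then $u+w\in G_b$.}

Conjugation by $e^{2\pi i\lambda x}$ shows that \eqref{ST} remains true when $p$ is shifted
by a real constant. Let $v$ be real, and put $t=u+v+w$ and $P=p+v+w$. Four instances of
\eqref{add} are
\begin{align*}
D_{u+w}(p)&=D_u(p+w)\,D_w(p-u)\,,& D_{v+w}(p+w)&=D_w(P)\,D_v(p)\,,\\
D_t(p+w)&=D_{u+w}(P)\,D_v(p-u)\,,& D_t(p)&=D_u(P)\,D_{v+w}(p-u)\,.
\end{align*}
We use them in this order, and apply \eqref{ST} to the underlined products with the pairs of
parameters $(u,v+w)$, $(w,v)$ and $(u,w)$:
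\begin{align*}
D_{u+w}(p)\,D_t(x)\,D_v(p)\cdot D_w(P)
&=D_w(p-u)\;\underline{D_u(p+w)\,D_t(x)\,D_{v+w}(p+w)}\\
&=D_w(p-u)\,D_{v+w}(x)\,D_t(p+w)\,D_u(x)\\
&=\underline{D_w(p-u)\,D_{v+w}(x)\,D_v(p-u)}\;D_{u+w}(P)\,D_u(x)\\
&=D_v(x)\,D_{v+w}(p-u)\;\underline{D_w(x)\,D_{u+w}(P)\,D_u(x)}\\
&=D_v(x)\,D_{v+w}(p-u)\,D_u(P)\,D_{u+w}(x)\,D_w(P)\\
&=D_v(x)\,D_t(p)\,D_{u+w}(x)\cdot D_w(P)\,.
\end{align*}
All factors are bounded and invertible. Cancelling $D_w(P)$ leaves \eqref{ST} for the pair
$(u+w,v)$.

\subsection{Continuation in $b$}

Fix real $u\ne0$ and $v$. For each integer $n>|u|$ put $b_n=e^{-i\arcsin(u/n)}$. At $b=b_n$
we have $\delta=u/n$, so $u=n\delta\in G_{b_n}$ by the two preceding steps. Hence the
difference of the two sides of \eqref{ST}, which is holomorphic in the half-plane $\Re b>0$,
vanishes at the distinct points $b_n\to1$. It therefore vanishes identically, and
\eqref{ST} is proved.

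\section{The R-operator}\label{sec:R}

Let $\mathbb P_{12}$ exchange $x_1$ and $x_2$. The operator of~\cite{CD} is
$\mathbb R_{12}(u-v)=\mathbb P_{12}\RR_{12}$, where\footnote{This is the formula derived
in~\cite{CD} in terms of $u_1,u_2,v_1,v_2$, which equal our $a_2,a_1,a_4,a_3$ up to a common
constant. Where the 2013 preprint rewrites it in terms of spins, the indices of the two
middle factors are interchanged by a misprint.}
\begin{gather}
\RR_{12}=D_{a_1-a_4}(x_{12})\,D_{a_1-a_3}(p_1)\,D_{a_2-a_4}(p_2)\,D_{a_2-a_3}(x_{12})\,,
\label{R}\\
(a_1,a_2,a_3,a_4)=\big(u-\tfrac{s_1}2,\;u+\tfrac{s_1}2,\;v-\tfrac{s_2}2,\;v+\tfrac{s_2}2\big)\,.
\notag
\end{gather}
Operator products are handled formally in~\cite{CD}, and $\mathbb R_{12}$ does not preserve
$\cE$. So we specify the meaning of \eqref{RLL}. Let $A$ and $B$ be corresponding entries of
$\LL_1(u)\LL_2(v)$ and $\LL_2(v)\LL_1(u)$, and let $B^t$ be the transpose of $B$
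($x^t=x$, $p^t=-p$). Then \eqref{RLL} means
\begin{equation}\label{RLLw}
\langle\Phi,\,\mathbb R_{12}(u-v)\,A\Psi\rangle
=\langle B^t\Phi,\,\mathbb R_{12}(u-v)\,\Psi\rangle\qquad\text{for all }\Phi,\Psi\in\cE\,.
\end{equation}

\medskip\noindent
\textbf{Theorem.} \emph{Let $\Re b>0$. For real spins and spectral parameters,
$\mathbb R_{12}$ is bounded and invertible, satisfies \eqref{RLL} with both $\LL$ and
$\widetilde\LL$, and satisfies \eqref{YB} on $L^2(\mathbb R^3)$. The matrix elements of
these equations between functions in $\cE$ extend holomorphically to a complex neighbourhood
of the real parameters. The equations hold there and under any further analytic
continuation.}

\medskip
Boundedness and invertibility follow from \eqref{bound}. The parameters are real until
Section~\ref{sec:cx}.

\subsection{RLL-relations}

First let $0<b<\frac12$. By \eqref{S1} and \eqref{S2}, the factors of \eqref{R}, taken from
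right to left, change the parameters of $\LL_1\LL_2$ as follows:
$$
(a_1,a_2,a_3,a_4)\to(a_1,a_3,a_2,a_4)\to(a_1,a_3,a_4,a_2)\to(a_3,a_1,a_4,a_2)
\to(a_3,a_4,a_1,a_2)\,.
$$
Multiplying by $\mathbb P_{12}$ gives \eqref{RLL} on $\cA_{h/2}$, and a shift of contours
gives \eqref{RLLw}. Both sides of \eqref{RLLw} are holomorphic in $b$, since so are the
bounded operator $\mathbb R_{12}$ and the vectors $A\Psi,\,B^t\Phi\in L^2$. Hence
\eqref{RLLw} holds whenever $\Re b>0$. The substitution $b\to b^{-1}$ leaves
$\mathbb R_{12}$ unchanged and gives the relation for $\widetilde\LL$.

\subsection{Yang--Baxter equation}

Put $(y_1,\dots,y_5)=(p_1,x_{12},p_2,x_{23},p_3)$. For $\mathbf a\in\mathbb R^6$ let
$\mathbf a^{(j)}$ be $\mathbf a$ with $a_j$ and $a_{j+1}$ exchanged. On families
$\Psi(\mathbf a)\in L^2(\mathbb R^3)$ define
$$
(\mathrm S_j\Psi)(\mathbf a^{(j)})=D_{a_j-a_{j+1}}(y_j)\,\Psi(\mathbf a)\,,\qquad
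j=1,\dots,5\,.
$$
Then $\mathrm S_j^2=1$, because $D_aD_{-a}=1$. For $|j-k|\ge2$ the operators $y_j,y_k$
commute, and so do $\mathrm S_j,\mathrm S_k$. The relation
$\mathrm S_j\mathrm S_{j+1}\mathrm S_j=\mathrm S_{j+1}\mathrm S_j\mathrm S_{j+1}$ reads
$$
D_\alpha(y_j)\,D_{\alpha+\beta}(y_{j+1})\,D_\beta(y_j)
=D_\beta(y_{j+1})\,D_{\alpha+\beta}(y_j)\,D_\alpha(y_{j+1})\,,
$$
with $\alpha=a_{j+1}-a_{j+2}$ and $\beta=a_j-a_{j+1}$. Since $D_a$ is even, we may take
$y_j,y_{j+1}$ to be $p_m$ and $x_m-x_n$ in some order. For fixed $x_n$ the relation is then
\eqref{ST}, up to a translation of $x_m$.

These are the defining relations of the symmetric group $\mathfrak S_6$, so the
$\mathrm S_j$ generate a representation of it. The elements
$\mathrm T=\mathrm S_2\mathrm S_1\mathrm S_3\mathrm S_2$ and
$\mathrm T'=\mathrm S_4\mathrm S_3\mathrm S_5\mathrm S_4$ exchange neighbouring pairs among
$(a_1,a_2)$, $(a_3,a_4)$, $(a_5,a_6)$. Therefore
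$\mathrm T'\mathrm T\mathrm T'=\mathrm T\mathrm T'\mathrm T$. Apply this to a constant
family, with $a_1,\dots,a_4$ as in \eqref{R} and $(a_5,a_6)=(-\frac{s_3}2,\frac{s_3}2)$.
We obtain
\begin{equation}\label{braid}
\RR^{12}_{23}\,\RR^{13}_{12}\,\RR^{23}_{23}=\RR^{23}_{12}\,\RR^{13}_{23}\,\RR^{12}_{12}\,,
\end{equation}
where $\RR^{jk}_{mn}$ is the operator \eqref{R} with the $j$-th and $k$-th pairs of
parameters, acting in the variables $x_m,x_n$. Now move all permutations in \eqref{YB} to
the left. Its two sides become the two sides of \eqref{braid}, multiplied by
$\mathbb P_{12}\mathbb P_{13}\mathbb P_{23}=\mathbb P_{23}\mathbb P_{13}\mathbb P_{12}$.
This proves \eqref{YB}.

\subsection{Complex parameters}\label{sec:cx}

The two sides of \eqref{YB} contain the same twelve indices $a$. Let $\Omega$ be the set of
complex $(u,v,s_1,s_2,s_3)$ for which the sum of the twelve numbers $|\Im a|$ is less than
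$h/2$. It is open and convex, and it contains all real points. By \eqref{maps}, on $\Omega$
all the products in \eqref{YB} and \eqref{RLLw} are defined on $\cE$. Their matrix elements
are holomorphic, because the bound \eqref{bound} is locally uniform. The two sides of each
equation agree at real points. Hence they agree on $\Omega$, and so do their analytic
continuations beyond $\Omega$. This completes the proof of the theorem.

\end{document}
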